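\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\Ff}{\mathfrak{f}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds for wavefront sets]{On lower bounds for wavefront sets of cuspidal representations in generic Arthur packets of unitary groups}
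\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang's conjecture bounds the wavefront sets in an Arthur packet from above. We prove a lower bound for every automorphic member $\pi$ of a generic global Arthur packet of an arbitrary unitary group in $n$ variables over a number field. Let $\Ff$ be the smallest of the first occurrence indices of the local components of $\pi$. We show that for every odd $p\leq \Ff/2$, the Fourier coefficients of $\pi$ attached to all the rational orbits with partition $[p1^{n-p}]$ are nonzero. These coefficients vanish for $p>\Ff$, so the local components determine the global first occurrence up to a factor of two. A finer local-global principle gives the exact first occurrence, and the Generic Summand Conjecture of Jiang and Zhang, for families of unbounded rank and depth.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of adeles $\BA$, and let $E/F$ be a quadratic extension. Let $V$ be an $n$-dimensional Hermitian space over $E$, with form $\pair{\cdot,\cdot}$ linear in the first variable. The group $\RU(V)$ is not assumed to be quasi-split. Its discrete spectrum is divided into packets indexed by global Arthur parameters (\cite{Mok15, KMSW14}). A parameter is called generic if it is an isobaric sum
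\begin{equation}\label{gap}
\phi=\phi_1\boxplus\cdots\boxplus\phi_s
\end{equation}
of distinct conjugate self-dual cuspidal representations of general linear groups over $E$, all of sign $(-1)^{n-1}$. If moreover $s=1$, it is called simple.

For a cuspidal representation $\pi$ of $\RU(V)(\BA)$, let $\mathfrak{p}^m(\pi)$ be the set of maximal partitions of $n$ which support a nonzero Fourier coefficient of $\pi$. Jiang (\cite[Conjecture 4.2]{Jia14}) conjectured that on a quasi-split group these partitions are bounded by the Barbasch-Vogan dual of the partition of the Arthur parameter, and that some member of the packet attains the bound. The local form of the conjecture has been studied by Liu and Shahidi (\cite{LS26}), Atobe and Ciubotaru (\cite{AC26}) and Lo (\cite{Lo26}), and for real groups in \cite{AIMV26}.

For a generic parameter the upper bound is $[n]$, and its attainment is the conjecture of Shahidi on generic members. Neither statement says anything about the other members, whose wavefront sets can be very small. The local components of such a member bound its Fourier coefficients from above. The purpose of this paper is to show that they also bound them from below.

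We measure the size of $\pi$ by its Bessel coefficients. Fix a nontrivial character $\psi$ of $F\backslash\BA$, put $\psi_E=\psi\circ\tr_{E/F}$, and write $[H]=H(F)\backslash H(\BA)$. Let $p=2\ell+1$, and suppose that
\begin{equation}\label{dec}
V=\BH^{\ell}\oplus Ew\oplus W,
\end{equation}
where $\BH$ is the hyperbolic plane. Let $x_1,\dots,x_\ell,x_\ell^\vee,\dots,x_1^\vee$ be a hyperbolic basis of $\BH^\ell$ and put $x_{\ell+1}=w$. Let $U_\ell$ be the unipotent radical of the stabilizer of the flag spanned by $x_1,\dots,x_\ell$. The Bessel module $\CB_{p,w}(\pi)$ consists of the functions
$$h\mapsto\int_{[U_\ell]}\varphi(uh)\,\psi_E\Big(\sum_{i=1}^{\ell}\pair{ux_{i+1},x_i^\vee}\Big)^{-1}du,\qquad \varphi\in\pi,$$
on $[\RU(W)]$. These are the Fourier coefficients attached to $[p1^{n-p}]$, and the rational orbit is specified by $\pair{w,w}$ modulo norms. Let $p(\pi)$ be the largest $p$ such that some $\CB_{p,w}(\pi)$ is nonzero. Then some partition in $\mathfrak{p}^m(\pi)$ has largest part at least $p(\pi)$.

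From now on $\pi$ has a generic parameter. At a non-split place $v$, let $\Ff(\pi_v)$ be the spectral first occurrence index of \cite{CJLZ23}. This is the largest $q$ such that a twisted Jacquet module of $\pi_v$ attached to $[q1^{n-q}]$ has an irreducible quotient. It equals $n$ when $\pi_v$ is generic, and it is the first part of the partition obtained by iterated first descents in \cite{JLZ22}. At split places put $\Ff(\pi_v)=n$. The Bessel modules with $p=p(\pi)$ are cuspidal by the tower property (\cite[Section 2]{JZ20a}), hence
\begin{equation}\label{upper}
p(\pi)\leq\Ff(\pi):=\min_v\Ff(\pi_v).
\end{equation}

\begin{ques}\label{question}
Is $p(\pi)$ the largest odd integer allowed by \eqref{upper}?
\end{ques}

The question is a deep one. For $n$ even and $\pi$ generic, a positive answer would give a character $\mu$ of $[\RU(1)]$ with $L(\frac12,\pi\times\mu)\neq0$. Jiang and Zhang (\cite{JZ20b}) proved this nonvanishing for $n\leq4$, and it is open in general.

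Say that an irreducible cuspidal representation of $\RU(W)(\BA)$ is a \emph{generic summand} of $\CB_{p,w}(\pi)$ if it has a generic parameter and is not orthogonal to $\CB_{p,w}(\pi)$. The following conjecture is the main hypothesis in the theory of twisted automorphic descents.

\begin{conj}[Generic Summand Conjecture, {\cite[Conjecture 2.3]{JZ20a}}]\label{gsc}
For $p=p(\pi)$ and some $w$, the module $\CB_{p,w}(\pi)$ has a generic summand.
\end{conj}

Call a pair of representations of $\RU(V_v)$ and $\RU(W_v)$ \emph{distinguished} if it has a nonzero Bessel functional. We prove the following.

\begin{thm}\label{mainintro}
Let $\pi$ be an irreducible cuspidal representation of $\RU(V)(\BA)$ with a generic parameter.
\begin{enumerate}
\item Let $p\leq\Ff(\pi)/2$ be odd and let $a\in F^\times$. Then $V$ has a decomposition \eqref{dec} with $\pair{w,w}=a$, and $\CB_{p,w}(\pi)$ has infinitely many generic summands. In particular,
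$$\tfrac12\,\Ff(\pi)-2<p(\pi)\leq\Ff(\pi).$$
\item More generally, fix a decomposition \eqref{dec}. Assume that at each non-split place $v$ there is an irreducible tempered representation $\sigma_v$ of $\RU(W_v)$ such that $(\pi_v,\sigma_v)$ is distinguished and $\Ff(\sigma_v)\geq p$. Then $\CB_{p,w}(\pi)$ has infinitely many generic summands.
\item Let $k\geq1$ and let $p$ be the largest odd integer not exceeding $k$. Assume that at each place of a nonempty set $S_0$ of real non-split places, $\pi_v$ is a discrete series with exactly $k$ runs, all of length at least two. Assume also that $\Ff(\pi_v)\geq2p$ for $v\notin S_0$, which holds for instance when these $\pi_v$ are generic. Then $p(\pi)=p$, Question \ref{question} has a positive answer for $\pi$, and Conjecture \ref{gsc} holds for $\pi$.
\end{enumerate}
\end{thm}

In Part (3), the entries of the Harish-Chandra parameter are listed in decreasing order. A \emph{run} is a maximal string of consecutive entries which belong to the same factor of the maximal compact subgroup.

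\begin{rmk}\
\begin{enumerate}
\item We do not settle Question \ref{question} or Conjecture \ref{gsc} in general. The factor two is the limit of our method. We treat only generic parameters and only unitary groups, since we need both directions of the global Gan-Gross-Prasad conjecture.
\item There is no hypothesis on $F$, on the signatures or on the ramification in Parts (1) and (2), and the Ramanujan conjecture is not assumed. We do use the endoscopic classification, and so inherit its dependence on the weighted fundamental lemmas.
\end{enumerate}
\end{rmk}

The general lower bounds in the literature, such as the non-singularity of cusp forms (\cite{Li92}) and the $F$-distinguishedness of their maximal orbits (\cite{GGS21}), use cuspidality alone and do not improve when the local components are large. The case $p=1$ is an instance of the Burger-Sarnak principle (\cite{BS91, HL98, Pra07}), which W. Zhang (\cite{Zha14}) and Jiang and Zhang (\cite{JZ20b}) applied to central values.

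The proof does not expand $\pi$ itself. We add to $\phi$ an auxiliary cuspidal representation $\tau$, chosen so that certain local root numbers cancel. The packet of $\phi\boxplus\tau$ then has a member $\Pi$ whose restriction to a hyperplane is everywhere locally generic. We show that this restriction has a nonzero Whittaker coefficient, even when the vector at one place is prescribed. That freedom lets us discard the degenerate terms in a sequence of Fourier expansions, which ends with a Bessel coefficient of $\Pi$ of half the maximal depth. The Gan-Gross-Prasad theorems then carry the nonvanishing back from $\Pi$ to $\pi$.

Controlling a global Fourier expansion through one local component is an idea of Howe (\cite{How81}), and the exchange of roots is that of Ginzburg, Rallis and Soudry (\cite{GRS11}). The special role of half the rank is familiar from the local converse theorem (\cite{JL18}) and from spectral reciprocity (\cite{BLM19}).

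The paper is organized as follows. Section \ref{packets} recalls the description of generic packets and contains four lemmas. Section \ref{whittaker} treats the Whittaker coefficients of restrictions, and Section \ref{chains} passes from them to Bessel coefficients. In Section \ref{auxiliary} we construct the auxiliary packet. Theorem \ref{mainintro} is proved in Section \ref{proofs}.

\section{Generic Arthur packets of unitary groups}\label{packets}

In this section, we state the known results that we use and deduce some consequences. Let $\omega$ be the quadratic character of $E/F$. Fix a Hecke character $\kappa$ of $E$ extending $\omega$, and a nontrivial character $\psi^E$ of $\BA_E/(E+\BA)$. For a Hermitian space $V$ of dimension $m$ put $\disc V=(-1)^{m(m-1)/2}\det V$.

\subsection{Local and global packets}

Let $v$ be a non-split place, and let $\theta^*$ denote the conjugate dual of $\theta$. By a \emph{parameter} we mean a conjugate self-dual representation $\phi$ of the Weil-Deligne group of $E_v$, with a given sign, whose irreducible summands are bounded up to twists by $|\cdot|_{E_v}^s$ with $|s|<\frac12$. The local components of \eqref{gap} are of this kind. We call $\phi$ a parameter for $\RU_m$ if it has dimension $m$ and sign $(-1)^{m-1}$.

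Let $I(\phi)$ be the set of classes of irreducible summands of $\phi$ which are conjugate self-dual with the same sign as $\phi$. The characters of the component group are the functions $\eta:I(\phi)\to\{\pm1\}$. For a subparameter $\phi'$ of $\phi$, let $\eta(\phi')$ be the product of $\eta(\xi)$ over the summands $\xi\in I(\phi)$ of $\phi'$, counted with multiplicity. For a parameter $\rho$ of the opposite sign, of any dimension, put
$$\bd(\xi)=(-1)^{\dim\xi},\qquad \chi_{\phi,\rho}(\xi)=\epsilon(\tfrac12,\xi\otimes\rho,\psi^E_v),\qquad \xi\in I(\phi).$$
By \cite[Section 5]{GGP12a},
\begin{equation}\label{chi}
\chi_{\phi,\rho\oplus\rho'}=\chi_{\phi,\rho}\chi_{\phi,\rho'},\qquad \chi_{\phi,\theta\oplus\theta^*}=1,\qquad \chi_{\phi,\rho}(\phi)=\chi_{\rho,\phi}(\rho),
\end{equation}
and $\chi_{\phi,\rho}=1$ when all the data are unramified. At a real place, the conjugate self-dual characters are $[a]:z\mapsto(z/\bar z)^a$ with $a\in\frac12\BZ$. For $a+b\notin\BZ$, we have
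\begin{equation}\label{realeps}
\epsilon(\tfrac12,[a][b],\psi_v^E)=\pm\,\mathrm{sgn}(a+b),
\end{equation}
with a sign depending only on $\psi^E_v$ (\cite[Section 2]{GGP12b}).

We normalize the local Langlands correspondence by $\psi^E$, as in \cite[Sections 12, 17]{GGP12a}. For Parts (1) and (2) below see \cite{Mok15, KMSW14, Ato17, GI16, Xue}. Part (3) is the local Gan-Gross-Prasad conjecture (\cite{BP16, GI16, Xue23, Xue}).

\begin{thm}\label{local}
Let $\phi$ be a parameter for $\RU_m$.
\begin{enumerate}
\item The members of the packets of $\phi$, on all the Hermitian spaces $V_v$ of dimension $m$, are in bijection with the functions $\eta$. Write them as $\pi(\phi,\eta)$. Then $\omega_v(\disc V_v)=\eta(\phi)$. Multiplying the form by a non-norm changes the label $\eta$ of a representation into $\eta\bd$.

The generic members are those with $\eta\in\{1,\bd\}$, and there is exactly one for each Whittaker datum. For $m$ even, $\pi(\phi,1)$ is generic for the localization of a global Whittaker datum determined by $\psi^E$.
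\item If $\phi=\phi_0\oplus\bigoplus_i(\theta_i\oplus\theta_i^*)$, then the representation parabolically induced from the $\theta_i$ and $\pi(\phi_0,\eta_0)$ is the direct sum of the $\pi(\phi,\eta)$ with $\eta$ extending $\eta_0$.
\item Let $\rho$ be a parameter for $\RU_b$ with $m-b=2\ell+1>0$. The representations $\pi(\phi,\eta)$ and $\pi(\rho,\eta')$ live on spaces with $V_v\cong\BH^\ell\oplus\pair{(-1)^b}\oplus W_v$ and form a distinguished pair if and only if $\eta=\chi_{\phi,\rho}$ and $\eta'=\chi_{\rho,\phi}$.
\end{enumerate}
\end{thm}

At a finite split place, every pair of irreducible generic representations is distinguished (\cite{JPSS83}; see also \cite[Section 5]{Cha22}).

\begin{thm}\label{global}
Let $\phi$ be a generic parameter of dimension $m$, as in \eqref{gap}.
\begin{enumerate}
\item \textup{(\cite{Mok15, KMSW14, CZ21})} The discrete automorphic representations with parameter $\phi$, on all the Hermitian spaces of dimension $m$, are the $\pi(\phi,\eta)=\otimes_v\pi(\phi_v,\eta_v)$ such that $\eta_v=1$ for almost all $v$ and $\prod_v\eta_v(\phi_{i,v})=1$ for all $i$. They are cuspidal and have multiplicity one.
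\item \textup{(\cite{BPC25})} Let $\phi'$ be a generic parameter of dimension $b$ with $m-b=2\ell+1>0$. Then $L(\frac12,\phi\times\phi')\neq0$ if and only if there are spaces $V=\BH^\ell\oplus\pair{(-1)^b}\oplus W$ and cuspidal representations of $\RU(V)(\BA)$ and $\RU(W)(\BA)$ with parameters $\phi$ and $\phi'$ whose Bessel period is nonzero.
\end{enumerate}
\end{thm}

We need two more facts about a cuspidal representation $\sigma$ of a quasi-split unitary group. First, if $\sigma$ is supercuspidal at a split place, then its parameter is simple and generic (\cite{Mok15}). Second, suppose that $\sigma$ has a generic parameter and is everywhere locally generic for a global Whittaker datum. Then it is globally generic for that datum. Indeed, the descent (\cite{GRS11}) gives a globally generic representation with the same parameter, and this is $\sigma$ by Theorems \ref{local}(1) and \ref{global}(1).

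Finally, let $r(\phi,\eta)$ be the least dimension of a tempered parameter $\rho$, of sign opposite to that of $\phi$, with $\chi_{\phi,\rho}\in\{\eta,\eta\bd\}$. For a parameter for $\RU_m$, the integer $m-r(\phi,\eta)$ is the arithmetic first occurrence index. It equals the spectral one by the main theorem of \cite{CJLZ23}:
\begin{equation}\label{cjlz}
\Ff(\pi(\phi,\eta))=m-r(\phi,\eta).
\end{equation}

\subsection{Four lemmas}

\begin{lem}\label{characters}
Let $\phi$ be a parameter. There are characters $\mu^+,\mu^-$ of $E_v^\times$, of sign opposite to that of $\phi$, such that $\chi_{\phi,\mu^+}=1$ and $\chi_{\phi,\mu^-}=\bd$.
\end{lem}

\begin{proof}
At a real place, take $[b]$ with $\pm b$ large and use \eqref{realeps}. Let $v$ be finite. After twisting by $\kappa_v$, we may assume that $\phi$ has sign $-1$. Take $y\in F_v^\times$ with $|y|$ large, and let $\mathfrak p^a$ be the conductor of $x\mapsto\psi^E_v(yx)$ in $E_v$. The character $1+x\mapsto\psi_v^E(yx)$ of $1+\mathfrak p^{\lceil a/2\rceil}$ extends to a character $\mu$ of $E_v^\times/F_v^\times$. By \cite[Lemme 4.16]{Del73}, for $\xi\in I(\phi)$,
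$$\epsilon(\tfrac12,\xi\otimes\mu,\psi^E_v)=\epsilon(\tfrac12,\mu,\psi_v^E)^{\dim\xi}\det\xi(y)^{-1}.$$
The first factor is $1$ by \cite[Section 5]{GGP12a}, and the second is $\omega_v(y)^{\dim\xi}$. Both values of $\omega_v(y)$ occur.
\end{proof}

\begin{lem}\label{corankone}
If $\phi$ is a tempered parameter for $\RU_m$ with $m\geq1$, then $r(\phi,\eta)\leq m-1$ for all $\eta$.
\end{lem}

\begin{proof}
After scaling the form, write the space as $\pair{(-1)^{m-1}}\oplus W_v$. A matrix coefficient of $\pi(\phi,\eta)$ which is nonzero at $1$ restricts to a nonzero Harish-Chandra Schwartz function on $\RU(W_v)$. By the Plancherel formula, it has a nonzero integral against a matrix coefficient of some irreducible tempered representation. This gives a distinguished pair, and Theorem \ref{local}(3) applies.
\end{proof}

\begin{lem}\label{limits}
Let $\sigma^{(j)}$ be components at $v$ of cuspidal representations with generic parameters. Assume that they converge in the Fell topology to an irreducible tempered representation $\sigma$. Then along a subsequence their parameters are
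\begin{equation}\label{family}
\phi^{(j)}=\phi_0\oplus\bigoplus_i\big(\theta_i|\cdot|^{s_{ij}}\oplus\theta_i^*|\cdot|^{-s_{ij}}\big),
\end{equation}
with $\phi_0$ and the $\theta_i$ fixed and with $s_{ij}$ convergent, and the limit $\phi$ is the parameter of $\sigma$. In particular, for large $j$ we have $I(\phi^{(j)})\subset I(\phi)$, and $\chi_{\rho,\phi^{(j)}}=\chi_{\rho,\phi}$ for all $\rho$.
\end{lem}

\begin{proof}
For large $j$ the $\sigma^{(j)}$ contain a fixed type of a maximal compact subgroup. Hence only finitely many discrete inducing data occur, up to unramified twist, and we may assume \eqref{family}. The $s_{ij}$ can be taken bounded; at a real place this holds because the infinitesimal characters converge. So we may assume that they converge. By \cite{LRS99, MS04}, the limits still have real parts of absolute value less than $\frac12$.

Let $I_j$ be the corresponding induced representations and $I$ their limit. If an element $f$ of the Hecke algebra kills all the constituents of $I$, then $I(f^**f)$ is nilpotent. So the spectral radius of $I_j(f^**f)$ tends to zero, $\|\sigma^{(j)}(f)\|\to0$, and $\sigma(f)=0$. Therefore $\sigma$ is a constituent of $I$, and it has parameter $\phi$ by Theorem \ref{local}(2). The last assertion follows from \eqref{chi} and from the discreteness of the set of $s$ for which $\theta_i|\cdot|^s$ is conjugate self-dual.
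\end{proof}

\begin{lem}\label{globalize}
Let $S$ be a finite set of non-split places, containing those which are Archimedean or at which $E$ or $\kappa$ ramifies. For $v\in S$, let $\tau'_v$ be tempered parameters of the same dimension $c\geq1$ and the same sign. Let $v_1$ be a finite split place. Then there is a conjugate self-dual cuspidal representation $\tau$ of $\GL_c(\BA_E)$ of that sign with the following properties: it is supercuspidal above $v_1$; it is unramified at the non-split places outside $S$; and $\chi_{\rho,\tau_v}=\chi_{\rho,\tau_v'}$ for all $v\in S$ and all $\rho$.
\end{lem}

\begin{proof}
Twisting by $\kappa$, we may assume that the sign is $(-1)^{c-1}$. Let $H$ be the quasi-split unitary group in $c$ variables, and let $v_2$ be another finite split place. Take a nonzero $f=\otimes f_v\in C_c^\infty(H(\BA))$ as follows: $f_S$ is arbitrary; $f_{v_1}$ lies in a supercuspidal Bernstein component; $f_{v_2}$ is the characteristic function of a small subgroup; and $f_v$ is the unit of the spherical Hecke algebra at the non-split $v\notin S$. The Poincar\'e series $P_f(h)=\sum_{\gamma\in H(F)}f(\gamma h)$ is cuspidal, and its constituents have simple generic parameters.

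Let $h$ vary in a fixed compact subset of $H(F_S)$, and unfold $\pair{hP_f,P_f}$. Once the subgroup at $v_2$ is small enough, only $\gamma=1$ contributes, and we get $\pair{hf,f}$. So $L^2(H(F_S))$ is weakly contained in the set of $S$-components of these constituents. Hence a sequence of them converges to a representation with parameters $\tau_v'$, and Lemma \ref{limits} applies.
\end{proof}

\section{Whittaker coefficients of restrictions}\label{whittaker}

In this section and the next, $\Pi=\pi(\phi^+,\eta^+)$ is a cuspidal representation with a generic parameter of $G^+=\RU(V^+)$, where $\dim V^+=N\geq2$. We work with smooth vectors, and we assume the following condition.

\begin{itemize}
\item[($*$)] At each non-split place $v$ there is a tempered parameter $\rho_v$ for $\RU_{N-1}$ such that $\chi_{\phi_v^+,\rho_v}=\eta_v^+$ and $\chi_{\rho_v,\phi_v^+}\in\{1,\bd\}$. If $N$ is odd, then $\chi_{\rho_v,\phi_v^+}=1$.
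\end{itemize}

By Theorem \ref{local} and the Hasse principle, $V^+=Ew\oplus W_0$, where $\pair{w,w}=(-1)^{N-1}$ and $H=\RU(W_0)$ is quasi-split. Let $N_H$ be a maximal unipotent subgroup of $H$. Put $\sigma_v=\pi(\rho_v,\chi_{\rho_v,\phi_v^+})$. Then $\sigma_v^\vee$ is a quotient of $\Pi_v|_{H(F_v)}$.

There is a generic character $\psi_0$ of $[N_H]$ such that $\sigma_v^\vee$ is $\psi_{0,v}$-generic for every $v$ and every choice of $\rho_v$ in ($*$). For $N$ odd it is inverse to the datum in Theorem \ref{local}(1). For $N$ even there is only one datum at each place.

Fix a finite split place $v_0$, and write $\Pi=\Pi_{v_0}\otimes\Pi^{v_0}$. For a unipotent $F$-subgroup $R$ of $G^+$ and a character $\psi_R$ of $[R]$, put $\varphi^{R,\psi_R}=\int_{[R]}\varphi(g)\psi_R(g)^{-1}dg$.

\begin{defn}
The pair $(R,\psi_R)$ is \emph{faithful} if for every $x\in\Pi_{v_0}$ with nonzero image in the twisted Jacquet module $(\Pi_{v_0})_{R,\psi_R}$, there is $y\in\Pi^{v_0}$ with $(x\otimes y)^{R,\psi_R}\neq0$.
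\end{defn}

This property is invariant under conjugation by $G^+(F)$. We shall prove it for $(N_H,\psi_0)$. The first lemma deals with the real places, where $\Pi_v$ is not known to be tempered.

\begin{lem}\label{real}
Let $v$ be a real non-split place. Then $\rho_v$ in \textup{($*$)} can be chosen so that $\sigma_v^\vee$ is weakly contained in $\Pi_v|_{H(F_v)}$.
\end{lem}

\begin{proof}
For a representation $\pi'$ with parameter $\phi'$, let $D(\pi')$ be the number of summands of $\phi'$ in $I(\phi')$, with multiplicity. The numbers $-a$ with $[a]\in I(\phi_v^+)$ cut the real line into at most $D(\Pi_v)+1$ intervals. Suppose that $\rho_v$ has two summands $[b],[b']$ in $I(\rho_v)$ with $b,b'$ in the same interval. By \eqref{chi} and \eqref{realeps}, we may replace them by $\theta\oplus\theta^*$, with $\theta$ unitary and $\theta\neq\theta^*$, without affecting ($*$). So we may assume that
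\begin{equation}\label{D}
D(\sigma_v)\leq D(\Pi_v)+1.
\end{equation}
Moving the remaining characters, we may also assume that $\rho_v$ is multiplicity free. Then $\sigma_v$ is fully induced from a discrete series.

Let $\pi_1,\pi_2$ be representations of $G_1=\RU(V_1)$ and $G_2=\RU(V_2)$, where $V_1=E_vw_1\oplus V_2$. Let $\alpha(\pi_1,\pi_2)$ be the integral over $G_2$ of products of their matrix coefficients. On the dominant cone of a maximal split torus of $G_2$, the ratio of the modulus characters of $G_1$ and $G_2$ is $\prod_i|a_i|_{E_v}$. Hence $\alpha$ converges absolutely if one of the representations is tempered and the other has exponents less than $\frac12$. For the same reason, the matrix coefficients of $\Pi_v$ restrict to Harish-Chandra Schwartz functions on $H(F_v)$. By the Plancherel formula, it is enough to prove that $\alpha(\Pi_v,\sigma_v)\neq0$.

We prove this by induction on the dimension, for all distinguished pairs of corank one satisfying \eqref{D}, where either $\Pi_v$ or $\sigma_v$ may live on the larger group. If $\Pi_v$ is tempered, this is \cite[Theorem 7.2.1]{BP20}. Otherwise its parameter has dimension at least $D(\Pi_v)+2$. By \eqref{D}, the representation $\pi_1$ of the larger group then has a summand $\theta\oplus\theta^*$ in its parameter which is not counted by $D$. By Theorem \ref{local}(2), $\pi_1$ is induced from $\theta\otimes\pi_3$ on the stabilizer of an isotropic line.

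The isotropic lines $E_v(w_1+e)$ with $e\in V_2$ form an open $G_2$-orbit. Its stabilizer is the unitary group $G_3$ of $e^\perp\cap V_2$, which acts through $\pi_3$. Pair the sections of $\pi_1$ and $\pi_1^\vee$ which are compactly supported in this orbit. We find that $f*c*f'$ is the restriction to $G_2$ of a matrix coefficient of $\pi_1$, for all $f,f'\in C_c^\infty(G_2)$ and all matrix coefficients $c$ of $\pi_3$, viewed as measures on $G_3$. By Fubini's theorem, $\alpha(\pi_2,\pi_3)\neq0$ implies $\alpha(\pi_1,\pi_2)\neq0$. Finally, $\pair{e,e}=-\pair{w_1,w_1}$, so $(\pi_2,\pi_3)$ is distinguished by \eqref{chi} and Theorem \ref{local}(3). It still satisfies \eqref{D}, and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{base}
The pair $(N_H,\psi_0)$ is faithful.
\end{prop}

\begin{proof}
Let $x\in\Pi_{v_0}$ have nonzero image in the twisted Jacquet module.

\textbf{Step 1: the test vectors.} Let $S$ be a finite set of non-split places, containing the Archimedean ones, such that $H$, $\psi_0$ and $\Pi$ are unramified for compatible integral models at the other non-split places. Let $S_\infty$ and $S_f$ be its Archimedean and finite parts. Choose two more finite split places $v_1,v_2$, with $\Pi_{v_2}$ unramified. Take nonzero vectors $y_v\in\Pi_v$ for $v\neq v_0$ as follows.
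\begin{itemize}
\item For $v\in S_f$, $y_v$ has nonzero image in $(\Pi_v)_{N_H,\psi_0}$. This is possible because $\sigma_v^\vee$ is a generic quotient of $\Pi_v$.
\item The vector $y_{v_1}$ lies in a supercuspidal Bernstein component of the restriction of $\Pi_{v_1}$ to $H(F_{v_1})$.
\item The vector $y_v$ is spherical for $v=v_2$, for the non-split $v\notin S$, and for almost all split $v$.
\end{itemize}
We let the $y_v$ with $v\in S_\infty$ vary, and fix all the others. Put $\varphi=x\otimes\bigotimes y_v$. For $g\in G^+(F_{v_2})$, let $\Phi_g$ be the function $h\mapsto\varphi(hg)$ on $[H]$. It is bounded together with its derivatives. By the choice at $v_1$ it is cuspidal, and its constituents have simple generic parameters.

For $v\in S_f\cup\{v_0\}$, let $K_v\subset H(F_v)$ be a compact open subgroup fixing $\varphi$. By \cite[Proposition 2.3]{LM15}, there is a compact open subgroup $N_v\subset N_H(F_v)$ with the following property: for every bi-$K_v$-invariant function on $H(F_v)$, its stable integral against $\psi_{0,v}^{-1}$ over $N_H(F_v)$ equals its integral over $N_v$. Let $e_v$ be the projector attached to $(N_v,\psi_{0,v})$. Applying this to diagonal matrix coefficients, we obtain:
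\begin{equation}\label{stable}
\begin{minipage}{0.8\textwidth}
a $K_v$-fixed vector $z$ in a unitary representation has nonzero image in the $(N_H,\psi_0)$-coinvariants if and only if $e_vz\neq0$.
\end{minipage}
\end{equation}
Put $e=\prod e_v$, so that $\varphi'=e\varphi\neq0$. Let $\Sigma$ be the set of irreducible cuspidal representations of $H(\BA)$ on which some $e\Phi_g$ has nonzero projection.

\textbf{Step 2: the Burger-Sarnak argument.} Use probability measures throughout. Let $K$ be the maximal compact subgroup of $G^+(F_{v_2})$ which fixes $\varphi$, and let $a_j\to\infty$ in $\SL_N(F_{v_2})$. For $h\in H(F_{S_\infty})$, put $f=(h\varphi')\overline{\varphi'}$. The functions $g\mapsto\int_Kf(gka_j)\,dk$ on $[G^+]$ are uniformly bounded and equicontinuous. By the Howe-Moore theorem and strong approximation, they converge weakly, hence pointwise, to the average of $f$ along the fibers of the determinant. The determinant maps $[H]$ onto $[\RU(1)]$, so integrating over $[H]$ gives
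$$\pair{h\varphi',\varphi'}_{[G^+]}=\lim_{j\to\infty}\int_K\pair{h\,e\Phi_{ka_j},e\Phi_{ka_j}}_{[H]}\,dk.$$
Thus $\Pi_{S_\infty}|_{H(F_{S_\infty})}$ is weakly contained in $\{\sigma'_{S_\infty}:\sigma'\in\Sigma\}$. By Lemma \ref{real}, there is a sequence in $\Sigma$ whose components converge to $\sigma_v^\vee$ for all $v\in S_\infty$.

\textbf{Step 3: a globally generic constituent.} Pass to the subsequence given by Lemma \ref{limits}, and let $\sigma'$ be a term far enough along it. Choose $\Phi=\Phi_g$ whose projection $\Phi_{\sigma'}$ satisfies $e\Phi_{\sigma'}\neq0$. We check that $\sigma'_v$ is $\psi_{0,v}$-generic at every place.

At split places, this holds because the parameter is generic. At non-split $v\notin S$, the representation $\sigma'_v$ is spherical with a generic parameter, and the Casselman-Shalika formula applies. For $v\in S_f$, use \eqref{stable}. For $v\in S_\infty$, let $\rho'$ be the parameter of $(\sigma'_v)^\vee$. The pair $(\Pi_v,(\sigma_v')^\vee)$ is distinguished, so the label of $(\sigma'_v)^\vee$ is $\chi_{\rho',\phi_v^+}$. Since $I(\rho')\subset I(\rho_v)$, this label is the restriction of $\chi_{\rho_v,\phi_v^+}$. Hence $\rho'$ satisfies ($*$), and $\sigma'_v$ is $\psi_{0,v}$-generic.

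It follows that $\sigma'$ is globally $\psi_0$-generic. Its Whittaker functional factors, and by \eqref{stable} the factor at $v_0$ does not kill $\Phi_{\sigma'}$. So the Whittaker function of $\Phi_{\sigma'}$ is not identically zero on $H(\BA^{v_0})$.

\textbf{Step 4: separation.} Let $\mathcal K$ be the space of $K_{v_0}$-fixed vectors in $L^2_{\mathrm{cusp}}([H])$ whose Whittaker function vanishes almost everywhere on $K_{v_0}\times H(\BA^{v_0})$. It is closed and $H(\BA^{v_0})$-invariant, hence stable under the $H(\BA^{v_0})$-isotypic projections. A cuspidal representation isomorphic to $\sigma'$ away from $v_0$ has the same parameter. Since $v_0$ is split, it equals $\sigma'$ by Theorem \ref{global}(1). So $\sigma'$ is an isotypic component.

Step 3 shows that $\Phi_{\sigma'}\notin\mathcal K$, and therefore $\Phi\notin\mathcal K$. In other words, $(hg\varphi)^{N_H,\psi_0}\neq0$ for some $h\in H(\BA^{v_0})$. The component of $hg\varphi$ at $v_0$ is $x$. This proves Proposition \ref{base}.
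\end{proof}

\section{Fourier coefficients associated to two chains}\label{chains}

In this section, we propagate faithfulness from $(N_H,\psi_0)$ to a Bessel coefficient of $\Pi$ composed with a Whittaker coefficient. We begin with a form of the exchange of roots (\cite[Section 7.1]{GRS11}).

\begin{lem}\label{heisenberg}
Let $A$ be a unipotent $F$-subgroup of $G^+$, with a homomorphism onto a Heisenberg group having center $\mathbb G_a$ and polarization $X\oplus Y$. Let $R_X$ and $R_Y$ be the inverse images of $X\times\mathbb G_a$ and $Y\times\mathbb G_a$, with the characters given by $\psi$ on the central coordinate. Then $(R_X,\psi)$ is faithful if and only if $(R_Y,\psi)$ is.
\end{lem}

\begin{proof}
By symmetry, assume that $(R_X,\psi)$ is faithful. Let $C=R_X\cap R_Y$, and let $x\in\Pi_{v_0}$ have nonzero image $\bar x$ in $M=(\Pi_{v_0})_{R_Y,\psi}$. By the Stone-von Neumann theorem, $(\Pi_{v_0})_{C,\psi}\cong C_c^\infty(X(F_{v_0}))\otimes M$. Here $X$ acts by translations, the projection to $M$ is evaluation at $0$, and the projection to $(\Pi_{v_0})_{R_X,\psi}$ is integration. Let $x'\in\Pi_{v_0}$ map to $f\otimes\bar x$, where $\int f\neq0$. Then $(x'\otimes y)^{R_X,\psi}\neq0$ for some $y$.

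Expand the $(C,\psi)$-coefficient of $x'\otimes y$ along $R_Y/C$. Every character of $[R_Y]$ which extends $\psi|_C$ is conjugate to $\psi$ under $R_X(F)$. So $(a(x'\otimes y))^{R_Y,\psi}\neq0$ for some $a\in R_X(\BA)$. The image of $a_{v_0}x'$ in $M$ is a multiple of $\bar x$. Hence $(x\otimes a^{v_0}y)^{R_Y,\psi}\neq0$.
\end{proof}

Let $\nu=\lfloor\frac{N-1}{2}\rfloor$ be the Witt index of $W_0$. Fix a basis of a maximal isotropic subspace of $W_0$, and a dual isotropic basis, denoted by $a\mapsto a^\vee$. A \emph{pair of chains of type $\ell$} is a labeling of the first basis as
$$x_1,\dots,x_\ell;\quad y_1,\dots,y_m,\qquad \ell+m=\nu.$$
Put $x_{\ell+1}=w$. If $\dim W_0$ is odd, let $y_{m+1}$ be a nonzero vector of $W_0$ orthogonal to both bases. If $\dim W_0$ is even, let $y_{m+1}=\delta y_m^\vee$, with $\delta\in E^\times$ of trace zero. For $g\in G^+$, write $g_{a,b}=\pair{gb,a^\vee}$ and
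$$\lambda(g)=\sum_{i=1}^{\ell}g_{x_i,x_{i+1}}+\sum_{j=1}^{m}g_{y_j,y_{j+1}}.$$

Let $k\in\frac12\BZ$ with $-1\leq k\leq\ell$. Give $x_i$ the level $i$ and $y_j$ the level $j+k$. We use only those $k$ for which $y_m$ has level at least $\ell+1$. The basis vectors of level less than $\ell+1$, filtered by level, span an isotropic flag. Let $U(k)$ be the unipotent radical of its stabilizer. The orthogonal complement of these vectors and their duals has the form $Ew\oplus W(k)$. Let $N(k)$ be the maximal unipotent subgroup of $\RU(W(k))$ defined by the remaining $y_j$, and put
$$R_\ell(k)=U(k)N(k).$$

Let $k$ be an integer. On $U(k)$, each term of $\lambda$ either vanishes or links two consecutive levels, and $N(k)$ fixes $w$ and $y_{\ell-k+1}$. So $\psi_E\circ\lambda$ is a character of $[R_\ell(k)]$, and faithfulness will refer to this character. We start from a pair of chains of type $0$ for which $(R_0(0),\psi_E\circ\lambda)=(N_H,\psi_0)$. At the other extreme, $R_\ell(\ell)=U_\ell N(\ell)$ gives the Bessel coefficient $\CB_{2\ell+1,w}$ followed by a Whittaker coefficient on $\RU(W(\ell))$.

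\begin{lem}\label{slide}
Let $k$ be an integer with $0\leq k\leq\ell$ and $\ell-k+2\leq m$.
\begin{enumerate}
\item If $k\geq1$, then $R_\ell(k)$ is faithful if and only if $R_\ell(k-1)$ is.
\item If $k=0$, then $R_\ell(0)$ is faithful if and only if $R'=\{g\in R_\ell(-1):g_{y_1,x_1}=0\}$ is.
\end{enumerate}
\end{lem}

\begin{proof}
The group $A=R_\ell(k-\frac12)$ is upper unitriangular on the ordered vectors
$$x_1,\dots,x_k,\ y_1,\ x_{k+1},\ y_2,\ \dots,\ x_\ell,\ y_{\ell-k+1},$$
and it fixes $w$ and $y_{\ell-k+2}$ modulo their span. Hence the entries
$$\xi_i(g)=g_{x_i,y_{i-k+1}}\ \ (\max(k,1)\leq i\leq\ell),\qquad \zeta_i(g)=g_{y_{i-k},x_i}\ \ (k+1\leq i\leq\ell+1)$$
are independent homomorphisms from $A$ to $E$. By the definitions, $R_\ell(k)$ is the subgroup where all the $\zeta_i$ vanish, and $R_\ell(k-1)$ is the subgroup where all the $\xi_i$ vanish. Put $\zeta_k=0$ if $k\geq1$. Matrix multiplication gives
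$$\lambda(gg')=\lambda(g)+\lambda(g')+\sum_{i=\max(k,1)}^{\ell}\big(\xi_i(g)\zeta_{i+1}(g')+\zeta_i(g)\xi_i(g')\big).$$
So $(\xi,\zeta,\tr\lambda)$ is a homomorphism to a central extension of a vector group by $\mathbb G_a$. The commutator pairing between the $\xi$'s and the $\zeta$'s is
$$\tr_{E/F}\sum_i\xi_i(\zeta_{i+1}-\zeta_i).$$
For $k\geq1$ this pairing is perfect, and Lemma \ref{heisenberg} gives (1). For $k=0$ it is perfect on the subgroup $\zeta_1=0$, which gives (2). If $\ell=0$, then $R'=R_0(0)$ and there is nothing to prove.
\end{proof}

The next lemma moves one vector from the second chain to the first. It is the only place where we need faithfulness rather than nonvanishing.

\begin{lem}\label{cross}
Assume that $\ell+2\leq m$ and that $R_\ell(0)$ is faithful. Then $R_{\ell+1}(1)$ is faithful for the pair of chains
$$y_1,x_1,\dots,x_\ell;\quad y_2,\dots,y_m.$$
\end{lem}

\begin{proof}
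The levels which define $R_{\ell+1}(1)$ for the new chains are those which define $R_\ell(-1)$, increased by one. So the two groups coincide; call this group $R$. Let $\lambda'$ be the function attached to the new chains, and put $\lambda_t(g)=\lambda(g)+tg_{y_1,x_1}$ for $t\in E$. Then
$$\lambda'(g)=\pair{gx_1,y_1^\vee}+\lambda''(g),\qquad\lambda_t(g)=\pair{g(y_2+tx_1),y_1^\vee}+\lambda''(g),$$
where
$$\lambda''(g)=\sum_{i=1}^\ell\big(g_{x_i,x_{i+1}}+g_{y_{i+1},y_{i+2}}\big)+\sum_{j=\ell+2}^mg_{y_j,y_{j+1}}.$$

We first show that $\lambda_t$ is conjugate to $\lambda'$ when $t\neq0$. Let $\gamma_t$ be the element of the Levi subgroup normalizing $U(-1)$ such that
$$\gamma_ty_1=t^{-1}y_1,\qquad \gamma_tx_i=x_i+t^{-1}y_{i+1}\ \ (1\leq i\leq\ell+1),\qquad\gamma_ty_j=y_j\ \ (2\leq j\leq m),$$
acting on $Ew\oplus W(-1)$ as the Eichler transformation defined by the isotropic vector $y_{\ell+2}$ and a multiple of $w$. The group $N(-1)$ fixes these two vectors, so it commutes with $\gamma_t$. Hence $\gamma_t$ normalizes $R$. It acts by the same matrix on all the planes with bases $(x_i,y_{i+1})$. Each bracket in $\lambda''$ is the trace of a map between two consecutive planes, so $\gamma_t$ preserves $\lambda''$. Therefore $\lambda_t(g)=\lambda'(\gamma_t^{-1}g\gamma_t)$ for $g\in R$.

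Put $\psi_t=\psi_E\circ\lambda_t$. It now suffices to prove that $(R,\psi_1)$ is faithful. Let $x\in\Pi_{v_0}$ have nonzero image in $(\Pi_{v_0})_{R,\psi_1}$. Choose a compact open subgroup $\Omega\subset R(F_{v_0})$ so large that, whenever $\psi_t=\psi_1$ on $\Omega$, the element $t$ is invertible and $\gamma_1\gamma_t^{-1}$ fixes $x$. This is possible because the condition forces $t$ to be close to $1$ at $v_0$.

Let $x'$ be the projection of $x$ to the $(\Omega,\psi_1)$-eigenspace. It has the same image as $x$ in $(\Pi_{v_0})_{R,\psi_1}$, so its image in the twisted Jacquet module for $R'$ is nonzero. By Lemma \ref{slide}(2) and Fourier expansion along $R/R'\cong E$, there is $y$ with
$$0\neq(x'\otimes y)^{R',\psi_E\circ\lambda}=\sum_{t\in E}(x'\otimes y)^{R,\psi_t}.$$
A term of this sum vanishes unless $\psi_t=\psi_1$ on $\Omega$. In that case it equals
$$(x\otimes y)^{R,\psi_t}=\big(\gamma_1\gamma_t^{-1}(x\otimes y)\big)^{R,\psi_1}=(x\otimes\gamma_1\gamma_t^{-1}y)^{R,\psi_1}.$$
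One of these terms is nonzero, as required.
\end{proof}

\begin{thm}\label{half}
Assume \textup{($*$)}, assume that $\nu$ is even, and put $b=N-1-\nu$. Then there are infinitely many simple generic parameters $\phi'$ of dimension $b$ such that $L(\frac12,\phi^+\times\phi')\neq0$ and $\chi_{\phi_v^+,\phi_v'}=\eta_v^+$ at every non-split place $v$.
\end{thm}

\begin{proof}
Put $\ell_0=\nu/2$. We claim that $R_{\ell_0}(\ell_0)$ is faithful for some pair of chains of type $\ell_0$. When $\nu=0$, we read this as Proposition \ref{base}. Otherwise, start from $R_0(0)$, which is faithful by that proposition. Suppose that $R_\ell(0)$ is faithful with $\ell<\ell_0$. Then $\ell+2\leq\nu-\ell=m$, so $R_{\ell+1}(1)$ is faithful by Lemma \ref{cross}. If $\ell+1<\ell_0$, Lemma \ref{slide}(1) with $k=1$ shows that $R_{\ell+1}(0)$ is faithful, and we continue. In this way we reach $R_{\ell_0}(1)$. Now $m=\ell_0$, and Lemma \ref{slide}(1) applies for $k=2,\dots,\ell_0$. This proves the claim.

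Let $W^+=W(\ell_0)$, which has dimension $b$. Let $J$ be the twisted Jacquet module of $\Pi_{v_0}$ with respect to $U_{\ell_0}$. It is a smooth representation of $\RU(W^+)(F_{v_0})=\GL_b(F_{v_0})$, and every irreducible supercuspidal representation is a quotient of it. Fix a supercuspidal Bernstein component. Then we can choose $x\in\Pi_{v_0}$ whose image in $J$ lies in this component and has nonzero image in the Whittaker coinvariants.

By the claim, there is $y$ such that the Bessel coefficient of $x\otimes y$ is a nonzero function on $[\RU(W^+)]$. This function is bounded. It is cuspidal, and its constituents are supercuspidal at $v_0$. So $\Pi$ has a nonzero Bessel period with a cuspidal representation whose parameter $\phi'$ is simple and generic. The two assertions on $\phi'$ follow from Theorems \ref{global}(2) and \ref{local}(3). Varying the Bernstein component gives infinitely many $\phi'$.
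\end{proof}

\section{Construction of an auxiliary Arthur packet}\label{auxiliary}

In this section, we return to $\pi=\pi(\phi,\eta)$ on $\RU(V)$, which need not satisfy anything like ($*$). We enlarge $\phi$ so that Theorem \ref{half} becomes applicable.

\begin{thm}\label{criterion}
Let $p=2\ell+1$ and $b=n-p$. Assume that at each non-split place $v$ there is a tempered parameter $\varsigma_v$ for $\RU_b$ with
\begin{equation}\label{hyp}
\chi_{\phi_v,\varsigma_v}=\eta_v,\qquad r(\varsigma_v,\chi_{\varsigma_v,\phi_v})\leq b-p.
\end{equation}
Then $V$ has a decomposition \eqref{dec} with $\pair{w,w}=(-1)^b$, and $\CB_{p,w}(\pi)$ has infinitely many generic summands.
\end{thm}

\begin{proof}
Put
$$N=\begin{cases}2b&\text{if $n$ is even},\\2b+1&\text{if $n$ is odd},\end{cases}\qquad c=N-n=\begin{cases}b-p&\text{if $n$ is even},\\b-p+1&\text{if $n$ is odd}.\end{cases}$$
In both cases $c\geq0$ is even, $\nu=\lfloor\frac{N-1}2\rfloor$ is even, and $N-1-\nu=b$.

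Let $S$ be a finite set of non-split places, containing the Archimedean ones, such that $E$, $\kappa$, $\psi^E$ and $\phi$ are unramified and $\eta_v=1$ at the other non-split places. At those other places, replace $\varsigma_v$ by an unramified tempered parameter. Then \eqref{hyp} still holds there, with $r=0$.

\textbf{Step 1: the parameter.} If $c=0$, put $\phi^+=\phi$. Suppose that $c>0$. For $v\in S$, \eqref{hyp} gives a tempered parameter, of the same sign as $\phi_v$ and of dimension at most $b-p$, whose root numbers against $\varsigma_v$ are $\chi_{\varsigma_v,\phi_v}$ up to $\bd$. Add to it characters $\mu^\pm$ given by Lemma \ref{characters} for $\varsigma_v$, until the dimension is $c$. We obtain $\tau'_v$ with
$$\chi_{\varsigma_v,\,\phi_v\oplus\tau'_v}=\bd^{e_v},\qquad e_v\in\{0,1\}.$$
Whenever at least one character is added, $e_v$ can be chosen freely. If $n$ is odd, this happens at every place, and we take all $e_v=0$. If $n$ is even, we put one more non-split place into $S$. At that place all of $\tau_v'$ consists of added characters, and we use it to make $\sum_{v\in S}e_v$ even.

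Let $\tau$ be given by Lemma \ref{globalize}, for a place $v_1$ at which $\phi$ is unramified. Since $c\geq2$, the representation $\tau$ is ramified above $v_1$, so it is not a summand of $\phi$. Put $\phi^+=\phi\boxplus\tau$. This is a generic parameter of dimension $N$, because $N\equiv n\pmod 2$.

In all cases, $\chi_{\varsigma_v,\phi_v^+}\in\{1,\bd\}$ at every non-split place. It is trivial outside $S$, and it is trivial everywhere if $n$ is odd.

\textbf{Step 2: the representation.} Define $\eta_v^+=\chi_{\phi_v^+,\varsigma_v}$. By \eqref{hyp}, it restricts to $\eta_v$ on $I(\phi_v)$. Hence $\prod_v\eta_v^+(\phi_{i,v})=1$ for every summand $\phi_i$ of $\phi$. If $c>0$, then by \eqref{chi},
$$\prod_v\eta_v^+(\phi^+_v)=\prod_v\chi_{\varsigma_v,\phi_v^+}(\varsigma_v)=\prod_{v\in S}(-1)^{be_v}=1,$$
and so $\prod_v\eta_v^+(\tau_v)=1$ as well. By Theorem \ref{global}(1), $\Pi=\pi(\phi^+,\eta^+)$ is cuspidal.

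Let $\rho_v$ be the sum of $\varsigma_v$ and of $\nu/2$ parameters $\theta\oplus\theta^*$, where the $\theta$ are unitary characters with $\theta\neq\theta^*$. It is a tempered parameter for $\RU_{N-1}$ with $I(\rho_v)=I(\varsigma_v)$. By \eqref{chi} and Step 1, it satisfies ($*$).

\textbf{Step 3: return to $\pi$.} Let $\phi'$ be any of the parameters given by Theorem \ref{half}. Since $L(s,\tau\times\phi')$ is holomorphic at $s=\frac12$, we have $L(\frac12,\phi\times\phi')\neq0$. Restricting the identity $\chi_{\phi_v^+,\phi_v'}=\eta_v^+$ to $I(\phi_v)$ gives
$$\chi_{\phi_v,\phi_v'}=\eta_v$$
at every non-split place.

By Theorem \ref{global}(2), there are spaces $V_1=\BH^\ell\oplus\pair{(-1)^b}\oplus W$ and cuspidal representations $\pi_1$ and $\sigma$, with parameters $\phi$ and $\phi'$, whose Bessel period is nonzero. By Theorem \ref{local}(3), the label of $\pi_{1,v}$ is $\chi_{\phi_v,\phi'_v}=\eta_v$. Hence $V_1\cong V$, and $\pi_1=\pi$ by multiplicity one. By Witt's theorem, the decomposition is unique up to $\RU(V)(F)$. Thus $\overline\sigma$ is a generic summand of $\CB_{p,w}(\pi)$, and different $\phi'$ give different summands. This proves Theorem \ref{criterion}.
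\end{proof}

\section{Proof of Theorem \ref{mainintro}}\label{proofs}

In this section, we verify \eqref{hyp} in the three situations of Theorem \ref{mainintro}. Scaling the form by an element of $F^\times$ does not change the group, the Bessel modules or the indices $\Ff(\pi_v)$. So we may always assume that $\pair{w,w}=(-1)^b$, where $b=n-p$.

\textbf{Proof of Part (2).} Let $\varsigma_v$ be the parameter of $\sigma_v$. By Theorem \ref{local}(3), we have $\eta_v=\chi_{\phi_v,\varsigma_v}$, and the label of $\sigma_v$ is $\chi_{\varsigma_v,\phi_v}$. By \eqref{cjlz}, the condition $\Ff(\sigma_v)\geq p$ is the inequality in \eqref{hyp}. Theorem \ref{criterion} applies. \qed

\medskip
Parts (1) and (3) rest on the following local statement, which holds for every scaling of the form.

\begin{lem}\label{halving}
If $\Ff(\pi_v)\geq2p$, then there is a tempered parameter $\varsigma_v$ for $\RU_b$ satisfying \eqref{hyp}.
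\end{lem}

\begin{proof}
By \eqref{cjlz}, there is a tempered parameter $\rho$ of dimension $n-\Ff(\pi_v)\leq n-2p$ with $\chi_{\phi_v,\rho}\in\{\eta_v,\eta_v\bd\}$. Add to $\rho$ characters $\mu^\pm$ given by Lemma \ref{characters} for $\phi_v$, until the dimension is $b_0=n-2p+1$. At least one is added, so we may arrange that the result $\varsigma_0$ satisfies $\chi_{\phi_v,\varsigma_0}=\eta_v$.

The difference $b-b_0=p-1$ is even, so $\varsigma_0$ is a parameter for $\RU_{b_0}$. Let $\varsigma_v$ be the sum of $\varsigma_0$ and of $\ell$ parameters $\theta\oplus\theta^*$, where the $\theta$ are unitary characters with $\theta\neq\theta^*$. Then $\chi_{\phi_v,\varsigma_v}=\eta_v$ and $I(\varsigma_v)=I(\varsigma_0)$. By Lemma \ref{corankone},
$$r(\varsigma_v,\chi_{\varsigma_v,\phi_v})=r(\varsigma_0,\chi_{\varsigma_0,\phi_v})\leq b_0-1=b-p.\qedhere$$
\end{proof}

\textbf{Proof of Part (1).} Multiply the form by $(-1)^ba^{-1}$, and apply Lemma \ref{halving} and Theorem \ref{criterion}. If $\Ff(\pi)\geq2$, the largest odd $p\leq\Ff(\pi)/2$ exceeds $\Ff(\pi)/2-2$. If $\Ff(\pi)=1$, the lower bound is trivial. The upper bound is \eqref{upper}. \qed

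\medskip
\textbf{Proof of Part (3).} Let $v\in S_0$, and write $\phi_v=[a_1]\oplus\cdots\oplus[a_n]$ with $a_1>\cdots>a_n$. We have $\eta_v([a_i])\neq\eta_v([a_{i+1}])$ exactly when the $i$-th simple root is compact, that is, when $a_i$ and $a_{i+1}$ lie in the same run. Here $\bd$ is the constant $-1$. By \eqref{realeps}, for a discrete parameter at a real place, $r$ is the number of sign changes in the label. So $r(\phi_v,\eta_v)=n-k$ and $\Ff(\pi_v)=k$. By \eqref{upper}, $p(\pi)\leq p$.

Let $\rho$ be a sum of $n-k$ characters $[t]$, of sign opposite to that of $\phi_v$, with one $-t$ between each two consecutive $a_i$ in the same run. Then $\chi_{\phi_v,\rho}\in\{\eta_v,\eta_v\bd\}$. Every run has length at least two. Hence two consecutive values of $-t$ are separated by one $a_i$ inside a run, and by two across the end of a run. So $\chi_{\rho,\phi_v}$ has exactly $n-2k$ sign changes.

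If $k$ is odd, then $p=k$ and we take $\varsigma_v=\rho$. By weak approximation and Theorem \ref{local}(1), we may scale the form so that $\chi_{\phi_v,\rho}=\eta_v$ for all $v\in S_0$. Then \eqref{hyp} holds, since $n-2k=b-p$.

If $k$ is even, then $p=k-1$ and we take $\varsigma_v=\rho\oplus[t_0]$. Here $|t_0|$ is large, and the sign of $t_0$ is chosen so that $\chi_{\phi_v,\varsigma_v}=\eta_v$. The number of sign changes of $\chi_{\varsigma_v,\phi_v}$ is at most $n-2k+1<b-p$, so \eqref{hyp} holds again.

At the places outside $S_0$, use Lemma \ref{halving}. Theorem \ref{criterion} now shows that some $\CB_{p,w}(\pi)$ has a generic summand. Therefore $p(\pi)=p$, and Conjecture \ref{gsc} holds for $\pi$. Since $p\leq\Ff(\pi)\leq k$, the integer $p$ is the largest odd one allowed by \eqref{upper}. \qed

\end{document}
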